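\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Locating the bifurcations of chaotic circuits at the optimal rate\\ with reservoir computing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The precision attainable in model-free reconstruction of bifurcation diagrams from noisy time series is determined. A circuit with an unknown, piecewise $C^s$ vector field in $d$ dimensions is subject to dynamical and measurement noise, and is densely sampled for a time $T$ at two values of a tunable resistor. For an explicit parameter-aware reservoir computer we prove that: (1) the reconstruction converges to the whole noise-free (chain-recurrent) bifurcation diagram; (2) nondegenerate folds of cycles are located with error $T^{-s/(2s+d-1)}$, and period-doubling and torus bifurcations with error $T^{-(s-1)/(2s+d-1)}$, and no method improves on these rates; (3) when driven by the circuit's noise, the machine reproduces the synchronization error of coupled circuits uniformly in the coupling strength. For piecewise-linear Chua circuits with unknown breakpoints, the error in the bifurcation points is $T^{-1/2+\alpha}$ for any $\alpha>0$. This almost matches the limit $T^{-1/2}$ for an observer who knows all but one component of the circuit.
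\end{abstract}
\maketitle

\section{Introduction}

A bifurcation diagram records where the behavior of a nonlinear system changes as a parameter is varied. For a real device it often has to be inferred from noisy records taken at a few parameter values. The inferred diagram is then useful only to the extent that its errors are known. This raises two questions: how accurately can a given method place the bifurcation points, and how accurately can any method do so?

There are two routes from data to a diagram. The first fits equations from a prescribed library~\cite{Brunton}. It comes with consistency theorems under measurement noise when the library contains the true model~\cite{Kuang}. The second trains a flexible predictor and varies a parameter inside it~\cite{Casdagli,Tokunaga,Bagarinao}. This route needs no library, but much less has been proved about it.

Parameter-aware reservoir computing (PARC) follows the second route~\cite{Kong,Kim,Fan,Koglmayr}. Luo \emph{et al.}~\cite{Luo} applied it to measured signals of Chua's circuits. From three sampling states they reconstructed the period-doubling diagram of one circuit and the synchronization error of two coupled circuits. They gave no error bound, and the predicted synchronization error departed from the measured one far from the sampling states. Oishi \emph{et al.}~\cite{Oishi} recently showed numerically how to suppress spurious bifurcations in affine combinations of reservoirs, and noted that training errors still shift the bifurcation points. Chen and Inubushi~\cite{Chen} proved bounds on readout errors, conjugacy residuals and fixed-point positions. These bounds take the uniform training error as given, and contain an interpolation term that does not decrease with more data.

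Noise enters the problem in two ways. Measurement noise corrupts the inputs of the regression. Dynamical noise perturbs the motion, but it also carries the state off the attractor and so supplies information. Akashi \emph{et al.}~\cite{Akashi} proved that a memoryless reservoir cancels additive dynamical noise for one-dimensional maps, without giving a rate. In statistics, rates are known for estimating drifts and vector fields~\cite{Dalalyan,Schmisser,Schotz}. The closest result is that of Koltchinskii, Sakhanenko and Cai~\cite{KSC}, with lower bounds in Ref.~\cite{Sakhanenko}. They showed, for a smooth field observed at independent points, that an integral curve can be estimated faster than the field itself, because integration along the curve removes one dimension. To our knowledge, no rate has been established for a model-free estimate of the bifurcation points of cycles.

In this work we find the optimal rates and construct a machine that attains them. We use the averaging effect of Ref.~\cite{KSC}. What is new is its extension to bifurcation points at unsampled parameters, the matching lower bounds, and the treatment of unknown kinks, which makes the results apply to Chua's circuit. The work is theoretical and reports no experiments or simulations. Section~II describes the circuits and the data, and Sec.~III the machine. Section~IV proves the results on noise filtering, on the bifurcation diagram and on synchronization. Section~V discusses the limitations.

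\section{Circuit setups}

With the conductance $\beta=1/R$ as the bifurcation parameter, Chua's circuit obeys
\begin{equation}\label{chua}
\begin{aligned}
C_1\dot v_{C_1}&=\beta(v_{C_2}-v_{C_1})-g(v_{C_1}),\\
C_2\dot v_{C_2}&=\beta(v_{C_1}-v_{C_2})+i_L,\\
L\,di_L/dt&=-v_{C_2}-R_1i_L ,
\end{aligned}
\end{equation}
where $g$ is continuous and piecewise linear. The machine is told nothing about these equations except that they are affine in $\beta$. We therefore consider any family $\dot x=F(x,\beta)$ on $\R^d$, $d\ge2$, that is affine in $\beta$, with $\beta$ in a compact interval $I$.

Data are taken at two distinct sampling states $\beta_1,\beta_2\in I$. Writing $F_j=F(\cdot,\beta_j)$, the two independent records are
\begin{equation}\label{data}
dX^j_t=F_j(X^j_t)\,dt+\Sigma\,dW^j_t,\qquad y^j_i=X^j_{i\Delta}+\xi^j_i,\qquad 0\le i\Delta\le T .
\end{equation}
Here $W^j$ is a standard Brownian motion, $\Sigma$ is a constant invertible matrix, and the initial states are fixed. The measurement errors $\xi^j_i$ are independent of one another and of $W^j$. They have mean zero, and each of their moments is bounded uniformly in $i$. Neither noise needs to be small, and neither $\Sigma$ nor the laws of the errors are used in training.

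Fix an integer $s\ge3$ and a compact region $U$ in which the dynamics is wanted. We make three assumptions, with some constant $\Lambda$.

(A1) The fields $F_j$ are $\Lambda$-Lipschitz on $\R^d$, with $|F_j(0)|\le\Lambda$. They are dissipative: $x\cdot MF_j(x)\le\Lambda-|x|^2/\Lambda$ for a fixed positive definite matrix $M$.

(A2) On every ball of radius $1/\Lambda$ centered within distance $2$ of $U$, each component $f$ of $F_j$ has one of three forms. It is a $C^s$ function, or $\max(f_+,f_-)$, or $\min(f_+,f_-)$, where the branches $f_\pm$ are $C^s$ and $|\nabla(f_+-f_-)|\ge1/\Lambda$. All $C^s$ norms are at most $\Lambda$.

(A3) The sampling is dense: $\Delta\le T^{-2}$, in dimensionless time.

The \emph{switching set} $\Gamma_f$ is the set where $f$ is not differentiable. Locally it is the $C^s$ hypersurface $f_+=f_-$. The union of these sets over all components and both states is denoted by $\Gamma$. It is unknown to the machine and may be curved or empty.

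Equation~\eqref{chua} satisfies (A2) for \emph{every} $s$, since near each of the finitely many breakpoints $g$ is the maximum or minimum of two affine functions. A physical resistor is eventually passive~\cite{Kennedy}, so we take the outermost slopes of $g$ to be positive. With $M=\mathrm{diag}(C_1,C_2,L)$,
\[
x\cdot MF=-\beta(v_{C_1}-v_{C_2})^2-v_{C_1}g(v_{C_1})-R_1i_L^2 .
\]
Hence (A1) holds when $R_1>0$ and $I\subset(0,\infty)$, and every large energy ellipsoid is forward invariant for all $\beta\in I$. \emph{Our first objective is to recover the noise-free bifurcation diagram from the data \eqref{data}, and to locate its bifurcation points as precisely as the data allow.}

The second system consists of two Chua circuits, possibly mismatched, whose capacitors $C_1$ are joined by a resistor. Now $\beta$ is the coupling conductance and $d=6$. The field is again affine in $\beta$, and the coupling only adds dissipation, so (A1) and (A2) still hold. The synchronization error $\delta r$ is the time average of the distance between the states of the two circuits~\cite{Luo}. \emph{Our second objective is to predict $\delta r$ with an error bound that is uniform over the coupling range.}

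\section{Parameter-aware reservoir computing}

The machine is of the next-generation type~\cite{Gauthier,Koglmayr}: a fixed filter and fixed nonlinear nodes replace the random recurrent network. It has an input layer, a reservoir, an output layer and a parameter channel. Its length scales are
\begin{equation}
h=T^{-1/(2s+d-1)},\qquad \ell=\sqrt d\,h .
\end{equation}
Each sampling state is trained separately, so we omit the index $j$ for now.

The input layer averages the signal in blocks, as in Ref.~\cite{Schmisser}. Put $J=\lfloor1/(T\Delta)\rfloor$, $\delta=J\Delta$ and $N=\lfloor T/(3\delta)\rfloor$. By (A3), $J\ge T/2$, $\delta\asymp T^{-1}$ and $N\asymp T^2$. Let $\bar y_m$ be the mean of the $y_i$ with $mJ\le i<(m+1)J$. The inputs and targets are
\begin{equation}
u_k=\bar y_{3k},\qquad v_k=(\bar y_{3k+2}-\bar y_{3k+1})/\delta,\qquad 0\le k<N .
\end{equation}
An input and its target come from different blocks, so their measurement errors are independent.

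The reservoir consists of local polynomial nodes, in the spirit of Ref.~\cite{Farmer}. There is a node at each $a\in h\mathbb Z^d$ within distance $1$ of $U$. It carries the weight $\omega_a(x)=\prod_i(1-|x_i-a_i|/h)_+$, supported on a cube $Q_a$ of circumradius $\ell$. It also carries the vector $\phi_a(x)$ of all monomials of degree at most $s-1$ in $(x-a)/h$.

The output layer is trained one component $f$ at a time, with $v_k$ now denoting that component of the target. Ridge regression gives
\begin{equation}\label{ridge}
w_a=\operatorname*{argmin}_w\Big\{\sum_k\omega_a(u_k)\big[v_k-w\cdot\phi_a(u_k)\big]^2+|w|^2\Big\},\qquad p_a=w_a\cdot\phi_a .
\end{equation}
A polynomial fits badly across a kink, so we add a correction. Call a node $a$ \emph{accepted} if
\[
|\nabla p_b(b)-\nabla p_a(a)|\le\sqrt h\quad\text{for all nodes } b \text{ with } |b-a|\le5\ell .
\]
For an accepted node set $q_a=p_a$. For any other node, let $\mathcal A$ be the set of accepted nodes within $14\ell$ of $a$, and set
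\begin{equation}\label{maxmin}
q_a=\max_{b\in\mathcal A}\ \min_{b'\in\mathcal A(b)}p_{b'},\qquad
\mathcal A(b)=\{b'\in\mathcal A:\ p_{b'}(b)\ge p_b(b)-h^2\},
\end{equation}
with $q_a=0$ if $\mathcal A$ is empty. This rule combines one-sided extrapolation, as in Harten's subcell resolution~\cite{Harten}, with the max--min representation of piecewise-linear functions~\cite{Ovchinnikov}. The output is $\hat f=\sum_a\omega_aq_a$, used on the set $U'$ of points within distance $1/2$ of $U$. The components $\hat f$ form the field $\hat F_j$.

The parameter channel is an affine combination, as in Refs.~\cite{Bagarinao,Oishi,Chen}:
\begin{equation}\label{affine}
\hat F(x,\beta)=\frac{\beta_2-\beta}{\beta_2-\beta_1}\hat F_1(x)+\frac{\beta-\beta_1}{\beta_2-\beta_1}\hat F_2(x).
\end{equation}
The true fields satisfy the same identity, so this step introduces no interpolation error. In the predicting phase the loop is closed by solving $\dot x=\hat F(x,\beta)$.

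Bifurcations of cycles are read from the return map $P(\theta)$ of a section $S$, where $\theta=(z,\beta)$ and $z\in\R^{d-1}$ is the position on $S$. They are zeros of
\begin{equation}\label{G}
G(\theta)=\big(P(\theta)-z,\ \chi(D_zP(\theta))\big).
\end{equation}
The standard test function $\chi(A)$ is $\det(A-\mathbb I)$ for a fold, $\det(A+\mathbb I)$ for a period doubling, and $\det(A\wedge A-\mathbb I)$ for a torus bifurcation~\cite{Kuznetsov}. The user supplies $S$ and a search ball $V\subset\R^d$, both independent of $T$.

We run the machine from each lattice point $b\in h\mathbb Z^d$ near $V$ and record its return point $\hat P_b$. If it leaves $U'$, or has not returned within a fixed time exceeding the period, we record $0$. Let $\pi_b$ be the tensor-product polynomial interpolant of these values on $b+h\{0,\dots,s-1\}^d$. Let $\psi_b=\psi_0((\cdot-b)/h)$ be a smooth, compactly supported partition of unity. Define $\hat P=\sum_b\psi_b\pi_b$, and form $\hat G$ from $\hat P$ by Eq.~\eqref{G}. The estimate $\hat\beta$ is the $\beta$ coordinate of the zero of $\hat G$ in $V$, or of the center of $V$ if there is not exactly one zero.

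\section{Results}

Throughout, $T$ is large and $\|\cdot\|_p$ is the $L^p$ norm of a random variable, with $2\le p<\infty$. The positive constants $c,C$ do not depend on $T$ or $\Delta$. They may depend on $p$, on the fixed quantities of Sec.~II and on the orbit considered. An event is \emph{overwhelmingly likely} if its complement has probability $O(T^{-q})$ for every $q$. If polynomially many variables satisfy $\|Z\|_p\le C_pA$ for all $p$, then for any $\alpha>0$ it is overwhelmingly likely that all of them are at most $AT^\alpha$ in modulus. This follows from Markov's inequality and a union bound. We put
\[
\kappa=h^{s-2/3}.
\]

We first show that the machine removes both kinds of noise, and that its trajectories are more accurate than the bound on its vector field suggests.

\begin{theorem}\label{t1}
Assume (A1)--(A3). There is an overwhelmingly likely event $\Omega$ on which
\begin{equation}\label{sup}
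|\hat F-F|\le C\kappa\quad\text{and}\quad|D_x\hat F|\le C\ \text{(almost everywhere)}\qquad\text{on }U'\times I .
\end{equation}
Let $\gamma:[0,t_*]\to U$ be a trajectory of $F(\cdot,\beta)$, with $t_*\le C$ and $|\dot\gamma|\ge c$, that spends a time at most $Ch$ within distance $7\ell$ of $\Gamma$. Then the machine trajectory $\hat\gamma$ with the same initial point satisfies
\begin{equation}\label{traj}
\big\|\mathbf 1_\Omega\,[\hat\gamma(t_*)-\gamma(t_*)]\big\|_p\le Ch^s .
\end{equation}
\end{theorem}

\begin{proof}
By Eq.~\eqref{affine}, the errors of the field can be estimated for one sampling state and one component $f$ at a time. We use Rosenthal's inequality for martingale differences $D_i$~\cite{Hall}:
\[
\Big\|\sum D_i\Big\|_p\le C\Big\|\sum\E(D_i^2\,|\,\text{past})\Big\|_{p/2}^{1/2}+C\Big(\sum\E|D_i|^p\Big)^{1/p}.
\]

\emph{Step 1: occupation times.} Three standard facts follow from (A1).
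\begin{itemize}
\item All moments of $X_t$ are bounded uniformly in $t$, by It\^o's formula for powers of $x\cdot Mx$.
\item The unit-time transition density lies between $c\exp(-C|x'-\Phi(x)|^2)$ and $C$, where $\Phi$ is the noise-free time-one map~\cite{Menozzi}.
\item By Harris's theorem~\cite{Hairer}, the unit-time transition operator $\mathcal T$ has an invariant density $\rho$, and
\[
\Big|\mathcal T^n\Psi(x)-\int\Psi\rho\Big|\le Ce^{-cn}(1+|x|^2)\sup|\Psi| .
\]
\end{itemize}
The density bounds and invariance give $\rho\le C$ everywhere and $\rho\ge c$ within distance $2$ of $U$.

Let $|\Psi|\le1$, and let $\Psi$ vanish outside a set of volume $Ch^d$. We claim that
\begin{equation}\label{occ}
\Big\|\frac1T\int_0^T\Psi(X_t)\,dt-\int\Psi\rho\Big\|_p\le C\sqrt{h^d/T}=Ch^{d+s-1/2}.
\end{equation}
Put $Y=\sum_{n\ge0}(\mathcal T^n\Psi-\int\Psi\rho)$, so that $Y-\mathcal TY=\Psi-\int\Psi\rho$. Since $|\mathcal T\Psi|\le Ch^d$, Harris's bound gives $|Y-\Psi|\le Ch^d(1+|x|^2)$. Hence $\mathcal T(Y^2)\le Ch^d(1+|x|^4)$.

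Fix $\tau\in[0,1)$. Up to two boundary terms that are bounded in $L^p$, the sum $\sum_{i<n}[\Psi(X_{\tau+i})-\int\Psi\rho]$ equals the sum of the martingale differences $Y(X_{\tau+i})-\mathcal TY(X_{\tau+i-1})$. Rosenthal's inequality bounds its norm by $C(\sqrt{nh^d}+n^{1/p})$. Take $n=\lfloor T\rfloor$ and integrate over $\tau$. Since $Th^d=h^{1-2s}$ is a positive power of $T$, this proves \eqref{occ} for large $p$, and hence for all $p$.

\emph{Step 2: the regression.} Over the interval $[3k\delta,(3k+3)\delta]$,
\[
\Big\|\sup_t|X_t-u_k|\Big\|_p\le C(\delta^{1/2}+J^{-1/2})\le CT^{-1/2}.
\]
Because $d\ge2$, $h^s$ exceeds $T^{-1/2}$ by a positive power of $T$. So the event $\Omega_0$ that all these suprema are at most $h^s$ is overwhelmingly likely.

The drift part of $v_k$ is an average of $f(X_t)$ over this interval. Therefore, on $\Omega_0$,
\begin{equation}\label{reg}
v_k=f(u_k)+O(h^s)+\zeta_k ,
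\end{equation}
where $\zeta_k$ collects the Brownian increments and measurement errors of blocks $3k+1$ and $3k+2$. The variable $\zeta_k$ has mean zero and is independent of everything up to the end of block $3k$, including $u_k$. Also $\|\zeta_k\|_p\le C(\delta^{-1/2}+\delta^{-1}J^{-1/2})\le C\sqrt T$.

Let $n_a$ count the inputs in $Q_a$. On $\Omega_0$, $3\delta n_a$ is at most the time that $X$ spends in the $h$-neighborhood of $Q_a$. Off $\Omega_0$, $n_a\le N$. So \eqref{occ} gives $\|n_a\|_p\le CNh^d$.

Now let $\Psi$ be deterministic, with $|\Psi|\le1$, and supported on $m$ of the cubes. The terms $\Psi(u_k)\zeta_k$ are martingale differences. Rosenthal's inequality and $\sum|\Psi(u_k)|^p\le[\sum\Psi(u_k)^2]^{p/2}$ give
\begin{equation}\label{mart}
\Big\|\frac1{Nh^d}\sum_k\Psi(u_k)\zeta_k\Big\|_p\le\frac{C\sqrt T\,(mNh^d)^{1/2}}{Nh^d}\le C\sqrt m\,h^{s-1/2}.
\end{equation}

Define
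\[
H_a=\frac{\mathbb I+\sum_k(\omega_a\phi_a\phi_a^{\top})(u_k)}{Nh^d},\qquad
\bar H_a=h^{-d}\!\int\omega_a\phi_a\phi_a^{\top}\rho,\qquad
Z_a=\frac{\sum_k(\omega_a\phi_a)(u_k)\,\zeta_k}{Nh^d}.
\]
The deterministic matrix $\bar H_a$ has its eigenvalues in $[c,C]$. The function $\omega_a\phi_a\phi_a^\top$ is $C/h$-Lipschitz. On $\Omega_0$, replacing the sum in $H_a$ by a time integral along $X$ therefore costs at most $Ch^{s-1}h^{-d}$ times the fraction of time spent near $Q_a$. By \eqref{occ} and \eqref{mart}, it is overwhelmingly likely that
\[
|H_a-\bar H_a|\le Ch^{s-1}\quad\text{and}\quad|Z_a|\le\kappa\qquad\text{for all }a .
\]
Let $\Omega$ be the event that these bounds and $\Omega_0$ hold for all components and both states. We work on $\Omega$ from now on.

Call a node $a$ \emph{clean} if $Q_a$ misses $\Gamma_f$. Then $f$ agrees on $Q_a$ with a smooth branch $f_a$. Let $w_a^0$ be the coefficient vector of the Taylor polynomial of $f_a$ at $a$. The normal equations of \eqref{ridge}, together with \eqref{reg} and $(Nh^d)^{-1}\le h^s$, give $H_a(w_a-w_a^0)=Z_a+O(h^s)$. Since $h^{s-1}\kappa\le h^s$, it follows that
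\begin{equation}\label{lin}
p_a-f_a=\phi_a\cdot\bar H_a^{-1}Z_a+O(h^s)
\end{equation}
within distance $30\ell$ of $a$. On the same ball,
\begin{equation}\label{clean}
|p_a-f_a|\le C\kappa,\qquad|\nabla p_a-\nabla f_a|\le C\kappa/h .
\end{equation}
These estimates hold for any choice of the smooth branch $f_a$, because they use only its Taylor polynomial at $a$ and its $C^s$ norm.

\emph{Step 3: the kinks.} Note that $\kappa=o(h^2)$, and that every point near $U'$ is within $\ell/2$ of a node.

If $\operatorname{dist}(a,\Gamma_f)>6\ell$, all nodes within $5\ell$ of $a$ are clean and lie on one branch. By \eqref{clean} their fitted gradients differ by $O(h)$, so $a$ is accepted.

If some $x\in\Gamma_f$ has $|x-a|\le2\ell$, let $n$ be the unit normal at $x$, and take the nodes nearest to $x\pm2\ell n$. They are within $5\ell$ of $a$. Their cubes lie on opposite sides of the tangent plane, at distance at least $\ell/2$ from it, while $\Gamma_f$ deviates from that plane by $O(h^2)$. So these nodes are clean and lie on different branches. Their fitted gradients differ by at least $1/(2\Lambda)$, and $a$ is rejected. Thus every accepted node is farther than $2\ell$ from $\Gamma_f$, and in particular is clean.

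Now let $a$ be rejected. Then some $x\in\Gamma_f$ has $|x-a|\le6\ell$. The nodes nearest to $x\pm7\ell n$ are within $14\ell$ of $a$ and farther than $6\ell$ from $\Gamma_f$. Hence $\mathcal A$ contains nodes of both branches. At each $b\in\mathcal A$ we have $|f_+(b)-f_-(b)|\ge ch$, because $f_+-f_-$ has gradient at least $1/\Lambda$ and no zero within $2\ell$ of $b$. There are two cases, and in both we use \eqref{clean} and $\kappa\ll h^2\ll h$.
\begin{itemize}
\item If $f=\max(f_+,f_-)$, the other branch is lower at $b$ by at least $ch$. So $\mathcal A(b)$ consists exactly of the nodes of $\mathcal A$ on the branch of $b$. The inner minimum in \eqref{maxmin} equals that branch up to $O(\kappa)$, and the outer maximum equals $f$ up to $O(\kappa)$.
\item If $f=\min(f_+,f_-)$, the other branch is higher at $b$. So $\mathcal A(b)=\mathcal A$, and each inner minimum already equals $f$ up to $O(\kappa)$.
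\end{itemize}
Consequently, every node whose cube meets $U'$ satisfies $|q_a-f|\le C\kappa$ and $|\nabla q_a|\le C$ on $Q_a$. The weights $\omega_a$ sum to one, so $|\hat f-f|\le C\kappa$ and
\[
\nabla\hat f=\sum_a\omega_a\nabla q_a+\sum_a(q_a-f)\nabla\omega_a=O(1+\kappa/h).
\]
This proves \eqref{sup}.

\emph{Step 4: averaging along the trajectory.} For $t\le t_*$, consider $\int_0^t(\hat f-f)(\gamma)\,d\tau$. Nodes within $6\ell$ of $\Gamma_f$ contribute only while $\gamma$ is within $7\ell$ of $\Gamma$. Their total contribution is at most $Ch\kappa\le Ch^s$. The other nodes are accepted and clean. By \eqref{lin} they contribute
\[
\sum_am_a\cdot\bar H_a^{-1}Z_a+O(h^s),\qquad m_a=\int_0^t(\omega_a\phi_a)(\gamma)\,d\tau .
\]
The velocity $\dot\gamma$ is Lipschitz and bounded away from zero. So $[0,t_*]$ splits into boundedly many intervals, on each of which $\gamma$ advances at speed at least $c/2$ in a fixed direction. It follows that $|m_a|\le Ch$, and that at most $C/h$ of the $m_a$ are nonzero.

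The sum therefore has the form in \eqref{mart}, with the deterministic function $\Psi=\sum_am_a\cdot\bar H_a^{-1}\phi_a\omega_a$. This function is bounded by $Ch$ and supported on $C/h$ cubes. The norm of the sum is thus at most $Ch\cdot h^{-1/2}\cdot h^{s-1/2}=Ch^s$.

Hence $\mathcal I(t)=\int_0^t(\hat F-F)(\gamma,\beta)\,d\tau$ satisfies $\|\mathbf 1_\Omega\mathcal I(t)\|_p\le Ch^s$ for each $t$. By \eqref{sup} and Gronwall's inequality, $\hat\gamma$ stays within $C\kappa$ of $\gamma$. Finally,
\[
\hat\gamma(t)-\gamma(t)=\mathcal I(t)+\int_0^t[\hat F(\hat\gamma,\beta)-\hat F(\gamma,\beta)]\,d\tau ,
\]
so Gronwall's inequality gives $|\hat\gamma(t_*)-\gamma(t_*)|\le|\mathcal I(t_*)|+C\int_0^{t_*}|\mathcal I|\,dt$. Minkowski's inequality yields \eqref{traj}.
\end{proof}

We next turn to the whole diagram. Chaotic attractors can change abruptly under small perturbations, so we use Conley's notion of chain recurrence~\cite{Conley}. Suppose $U$ is forward invariant for all $\beta\in I$, and let $\Phi_\beta$ be the time-one map. Let $\mathcal B_\eta(F)$ be the set of $(\beta,x)\in I\times U$ for which there is a closed chain $x=x_0,x_1,\dots,x_n=x$ in $U$, $n\ge1$, with $|\Phi_\beta(x_i)-x_{i+1}|\le\eta$. The diagram is $\mathcal B=\bigcap_{\eta>0}\mathcal B_\eta(F)$. It contains every limit set in $U$~\cite{Hurley}, including chaotic bands, coexisting attractors and unstable cycles.

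\begin{theorem}\label{t2}
Assume (A1)--(A3), and let $U$ be forward invariant. Put $\eta=h^{s-1}$ and $\hat{\mathcal B}=\mathcal B_\eta(\hat F)$. On $\Omega$,
\[
\mathcal B\subset\hat{\mathcal B}\subset\mathcal B_{2\eta}(F).
\]
As $T\to\infty$, $\hat{\mathcal B}$ converges to $\mathcal B$ in probability in the Hausdorff distance.
\end{theorem}

\begin{proof}
By \eqref{sup}, the two time-one maps differ on $U$ by at most $C\kappa\le\eta/2$. This gives both inclusions. By uniform continuity of $\Phi_\beta(x)$, the closure of $\mathcal B_\eta(F)$ lies in $\mathcal B_{2\eta}(F)$. These closures are therefore nested compact sets with intersection $\mathcal B$, and so they converge to $\mathcal B$ in the Hausdorff distance.
\end{proof}

We now come to the main result, the precision of the bifurcation points. Let $F^0$ satisfy (A1) and (A2), and let it have a cycle in the interior of $U$ at an interior parameter $\beta^0$. The cycle is \emph{regular} if it meets $\Gamma$ at finitely many points, near each of which $\Gamma$ is a single hypersurface crossed transversally. The section $S$ is a small transversal disk that misses $\Gamma$ and meets the cycle once. Let $\theta^0=(z^0,\beta^0)$ be the corresponding point.

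We call $\theta^0$ a \emph{nondegenerate bifurcation} if the map \eqref{G} of $F^0$ vanishes at $\theta^0$ and has an invertible derivative there. In the period-doubling and torus cases we also require that $1$ is not an eigenvalue of $D_zP$. To measure the performance of a model-free method, we let the true field range over
\[
\mathcal N=\{F^0+e_0(x)+\beta e_1(x):\ \|e_0\|_{C^s(\R^d)},\|e_1\|_{C^s(\R^d)}\le\varrho\}.
\]
For small $\varrho$, all these fields satisfy (A1) and (A2) with a common $\Lambda$ and the same $\Gamma$.

\begin{theorem}\label{t3}
Let $\theta^0$ be a nondegenerate bifurcation of a regular cycle, and assume (A3). Choose the ball $V$ around $\theta^0$, and then $\varrho$, small enough. Then each $F\in\mathcal N$ has exactly one bifurcation $\theta^*=(z^*,\beta^*)$ of this type in $V$. Put $r=s$ for a fold, and $r=s-1$ for a period-doubling or torus bifurcation. The machine satisfies
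\begin{equation}\label{upper}
\sup_{F\in\mathcal N}\|\hat\beta-\beta^*\|_p\le C\,T^{-r/(2s+d-1)},
\end{equation}
and every estimator $\tilde\beta$ satisfies
\begin{equation}\label{lower}
\sup_{F\in\mathcal N}\E|\tilde\beta-\beta^*|\ge c\,T^{-r/(2s+d-1)}.
\end{equation}
The lower bound holds even if $F^0$ and $\Sigma$ are known and the paths are observed continuously, without measurement noise, at any fixed number of sampling states.
\end{theorem}

\begin{proof}
\emph{Step 1: stability of the bifurcation point.} Near a regular cycle, the return map is a finite composition of passages between $C^s$ hypersurfaces, each along a $C^s$ field transversal to both. So the return maps of the fields in $\mathcal N$ are uniformly $C^s$ near $V$. They tend to the return map $P^0$ of $F^0$ in $C^2(V)$ as $\varrho\to0$.

Take $V$ small. There is $c_0>0$ such that, whenever $\|\tilde P-P^0\|_{C^2(V)}\le c_0$, the map $\theta\mapsto\theta-DG^0(\theta^0)^{-1}\tilde G(\theta)$ sends $V$ into itself and is a contraction with constant $1/2$. Then $\tilde G$ has a unique zero $\tilde\theta$ in $V$, and
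\begin{equation}\label{bilip}
c|\theta-\tilde\theta|\le|\tilde G(\theta)|\le C|\theta-\tilde\theta|\qquad(\theta\in V).
\end{equation}
Take $\varrho$ so small that all the true return maps are within $c_0/2$ of $P^0$.

Let $P$ be a true return map, with bifurcation $\theta^*$, and let $\tilde P$ be as above. Put $r_0=|(\tilde P-P)(\theta^*)|$ and $r_1=|D(\tilde P-P)(\theta^*)|$. By \eqref{bilip},
\begin{equation}\label{gen}
|\tilde\theta-\theta^*|\le C(r_0+r_1).
\end{equation}
At a fold, let $\mu$ be a unit left null vector of $D_zP(\theta^*)-\mathbb I$. Then $(\mu,0)^\top DG(\theta^*)=(0,\mu\cdot\partial_\beta P)$, so $|\mu\cdot\partial_\beta P|\ge c$. Expanding $0=\mu\cdot(\tilde P(\tilde\theta)-\tilde z)$ about $\theta^*$ and using \eqref{gen} gives
\begin{equation}\label{fold}
\tilde\beta-\beta^*=-\frac{\mu\cdot(\tilde P-P)(\theta^*)}{\mu\cdot\partial_\beta P(\theta^*)}+O\big((r_0+r_1)^2\big),
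\end{equation}
where $\tilde\beta$ here is the $\beta$ coordinate of $\tilde\theta$.

\emph{Step 2: the upper bound.} By transversality, the true trajectories that start near $V$ satisfy the hypotheses of Theorem~\ref{t1} uniformly, up to their return time $t_*$. On $\Omega$, the machine trajectory stays within $C\kappa$ of the true one, and $\hat F$ is transversal to $S$. So the machine first returns near time $t_*$, and $|\hat P_b-P(b)|\le C|\hat\gamma(t_*)-\gamma(t_*)|$. Hence
\[
|\hat P_b-P(b)|\le C\kappa\ \text{ on }\Omega,\qquad\|\mathbf 1_\Omega[\hat P_b-P(b)]\|_p\le Ch^s .
\]
The interpolation reproduces polynomials of degree $s-1$. Subtracting the Taylor polynomial of $P$ at $\theta$ gives, for $k=0,1,2$,
\[
|D^k(\hat P-P)(\theta)|\le Ch^{-k}\Big(h^s+\max_{|b-\theta|\le Ch}|\hat P_b-P(b)|\Big).
\]
On $\Omega$ we obtain $\|\hat P-P\|_{C^2(V)}\le C\kappa/h^2\to0$, so Step 1 applies with $\tilde P=\hat P$.

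At the deterministic point $\theta^*$, the maximum runs over boundedly many lattice points. Therefore $\|\mathbf 1_\Omega r_0\|_p\le Ch^s$ and $\|\mathbf 1_\Omega r_1\|_p\le Ch^{s-1}$ for every $p$. Equation~\eqref{gen} bounds the error by $Ch^{s-1}$. For a fold, Eq.~\eqref{fold} improves this to $C(h^s+h^{2s-2})\le Ch^s$. The complement of $\Omega$ is negligible because $\hat\beta$ is bounded. This proves \eqref{upper}.

\emph{Step 3: two fields that the data cannot separate.} Let $\gamma$ be the cycle of $F^0$. Choose a short arc of it that misses $\Gamma$ and $S$. After relabeling coordinates as $x=(x_1,x')$, this arc is a $C^s$ graph $x'=k(x_1)$. Put $\sigma(x)=x'-k(x_1)$. Near the arc define
\begin{equation}\label{bump}
e(x)=\varepsilon h^s\,\vartheta(x_1)\,\psi(\sigma(x)/h)\,\nu ,
\end{equation}
and set $e=0$ elsewhere. Here $\vartheta\ge0$ is a nonzero smooth bump supported inside the arc, $\psi$ is smooth with compact support, and $\nu\in\R^d$. Then $\|e\|_{C^k}\le C\varepsilon h^{s-k}$ for $k\le s$, so $F^1=F^0+e$ lies in $\mathcal N$ for small fixed $\varepsilon$.

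The support of $e$ has volume at most $Ch^{d-1}$, and $X_t$ has density at most $C$ for $t\ge1$. By Girsanov's theorem, the Kullback--Leibler divergence between the path laws under $F^0$ and $F^1$ is
\[
\tfrac12\sum_j\E\int_0^T|\Sigma^{-1}e(X^j_t)|^2dt\le C\varepsilon^2h^{2s}(1+Th^{d-1})\le C\varepsilon^2 .
\]
For small $\varepsilon$, Pinsker's inequality makes the total variation distance at most $1/2$. Sampling and measurement noise cannot increase it. Le Cam's two-point bound~\cite{Tsybakov} then shows that every estimator has mean error at least $|\beta^1-\beta^0|/4$ under one of the two fields, where $\theta^1=(z^1,\beta^1)$ is the bifurcation of $F^1$. It remains to choose $\psi$ and $\nu$ so that $|\beta^1-\beta^0|\ge ch^r$.

\emph{Step 4: the shift of the bifurcation.} For $x$ near the arc, let $\Pi(x)$ be the next landing point on $S$ under $F^0(\cdot,\beta^0)$. It is constant along the unperturbed trajectories. Hence, for $z$ near $z^0$,
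\begin{equation}\label{var}
P^1(z,\beta^0)-P^0(z,\beta^0)=\int D\Pi(\gamma^1_z)\,e(\gamma^1_z)\,dt ,
\end{equation}
where $\gamma^1_z$ is the perturbed trajectory from $z$, and the integral covers its passage near the arc. The matrix $B(t)=D\Pi(\gamma(t))$ maps $\R^d$ onto $\R^{d-1}$.

For a fold, take $\psi(0)=1$. Choose $\nu$, and shorten the arc, so that $\mu\cdot B\nu>0$ on it. We have $|\gamma^1_{z^0}-\gamma|\le Ch^s$, and $e$ is $Ch^{s-1}$-Lipschitz. So \eqref{var} gives
\[
\mu\cdot(P^1-P^0)(\theta^0)=\varepsilon h^s\int\vartheta\,\mu\cdot B\nu\,dt+O(h^{2s-1}).
\]
Also $r_0+r_1\le Ch^{s-1}$. Since $2s-2>s$, Eq.~\eqref{fold} yields $|\beta^1-\beta^0|\ge ch^s$.

In the other two cases, take $\psi(\sigma)=m\cdot\sigma$ near $0$, for a vector $m\in\R^{d-1}$. Then $e$ vanishes on the cycle, so $P^1(\theta^0)=z^0$. Let $K(t)$ be the derivative of the unperturbed trajectory with respect to $z$, and put $A^i=D_zP^i(\theta^0)$. Differentiating \eqref{var} gives
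\[
A^1-A^0=\varepsilon h^{s-1}\int\vartheta\,(B\nu)\,(m^\top D\sigma\,K)\,dt+O(h^{2s-2}).
\]
The square matrix $D\sigma\,K$ is invertible, because $\ker D\sigma$ is spanned by $\dot\gamma$, which is transversal to the range of $K$. So at a given point of the arc, $(B\nu)(m^\top D\sigma K)$ can be any matrix of rank one.

Nondegeneracy implies $D\chi(A^0)\neq0$, and matrices of rank one span all matrices. We can therefore choose $\nu$ and $m$, and shorten the arc, so that $D\chi(A^0)$ is positive on $(B\nu)(m^\top D\sigma K)$ throughout the arc. Then $|G^1(\theta^0)|\asymp h^{s-1}$, and \eqref{bilip} gives $|\theta^1-\theta^0|\asymp h^{s-1}$.

Both $\theta^0$ and $\theta^1$ solve $P^1(\theta)=z$, so
\[
(A^1-\mathbb I)(z^1-z^0)+\partial_\beta P^1(\theta^0)\,(\beta^1-\beta^0)=O(|\theta^1-\theta^0|^2).
\]
The matrix $A^1-\mathbb I$ has a bounded inverse. Thus $|\beta^1-\beta^0|\ge c|\theta^1-\theta^0|\ge ch^{s-1}$, which proves \eqref{lower}.
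\end{proof}

The kinks cost nothing in the rate. For Chua's circuits this has a strong consequence, because $s$ may be taken as large as we wish.

\begin{corollary}\label{c1}
Consider a single Chua circuit or a coupled pair as in Sec.~II, and assume (A3). For every $\alpha>0$ there is an $s$ for which the machine locates each nondegenerate bifurcation of a regular cycle in the interior of $U$ with error $O(T^{-1/2+\alpha})$ in $L^p$. Conversely, suppose the circuit is known exactly, except for a small stray conductance in parallel with the tunable resistor. Then no estimator has worst-case mean error below $cT^{-1/2}$.
\end{corollary}

\begin{proof}
Choose $s$ with $(s-1)/(2s+d-1)\ge1/2-\alpha$ and apply \eqref{upper}. A stray conductance $\lambda$ replaces $F(x,\beta)$ by $F(x,\beta+\lambda)$, and so moves every bifurcation point by $-\lambda$. By Girsanov's theorem and the moment bounds, the divergence from the case $\lambda=0$ is at most $C\lambda^2T$. Apply the two-point bound with $\lambda=cT^{-1/2}$.
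\end{proof}

The same construction shows that the second sampling state and the dynamical noise cannot simply be dropped.

\begin{proposition}\label{p1}
In the setting of Theorem~\ref{t3}, no estimator is consistent on $\mathcal N$ in either of the following cases:
(a) only one state $\beta_1\ne\beta^0$ is sampled;
(b) $\Sigma=0$, and the closures of the sampled forward trajectories of $F^0$ miss a point of the cycle.
\end{proposition}

\begin{proof}
Take $e$ from \eqref{bump}, with $h$ small but fixed. In case (a) use $F^1=F^0+(\beta-\beta_1)e$. In case (b) use $F^1=F^0+e$, with the arc placed away from the sampled trajectories. In both cases the data have the same law under $F^0$ and $F^1$ for every $T$. The calculation in Step 4 gives $\beta^1\neq\beta^0$.
\end{proof}

We finally consider synchronization. Thresholds at which a periodic state of the coupled circuits loses stability are covered by Corollary~\ref{c1}, provided they are regular and nondegenerate. In the chaotic regime, the quantity measured in an experiment is $\delta r$ over a finite record of the noisy circuit. To predict it, we drive the closed loop with noise of the same strength, $d\hat X=\hat F(\hat X,\beta)\,dt+\Sigma\,dW$. This is the only place where $\Sigma$ has to be known.

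\begin{theorem}\label{t4}
Assume (A1)--(A3) and fix training data in $\Omega$. Start the noisy circuit and the noisy machine at the same point of $U$, and stop each when it leaves $U$. For every $\beta\in I$ and $t>0$, their path laws on $[0,t]$ differ in total variation by at most $C\kappa\sqrt t$. In particular, the synchronization errors over $[0,t]$ satisfy
\[
\sup_{\beta\in I}\big|\E\,\widehat{\delta r}(\beta)-\E\,\delta r(\beta)\big|\le C\kappa\sqrt t .
\]
\end{theorem}

\begin{proof}
By \eqref{sup}, the two drifts differ by at most $C\kappa$ in $U$. Girsanov's theorem bounds the divergence of the stopped laws by $C\kappa^2t$, and Pinsker's inequality gives the first claim. The second follows because $\delta r$ is a bounded function of the stopped path.
\end{proof}

This bound has no factor that grows exponentially in $t$, even when the motion is chaotic. By Eq.~\eqref{affine}, its constant grows only linearly with the distance from the sampling states. For coupled Chua circuits, $\kappa\le T^{-1/2+\alpha}$ once $s$ is large.

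\section{Concluding remarks}

Reference~\cite{Luo} gave experimental evidence that a parameter-aware machine can reconstruct bifurcation diagrams from noisy signals at three sampling states. We have proved that an explicit machine does so from two states, for a nonparametric class of systems that includes Chua's circuits, and that its errors in the bifurcation points of cycles are optimal up to a constant. The exponent depends on the type of bifurcation. To first order, the position of a fold is set by the values of the field along the cycle, whereas that of a period doubling also depends on its derivatives there. For piecewise-linear circuits, ignorance of the equations costs less than any power of $T$.

The results have several limitations. First, they concern the machine of Sec.~III, and say nothing about the random $\tanh$ reservoir of Ref.~\cite{Luo}. The whole state must be measured, and $s$ must be chosen in advance.

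Second, the sampling must be dense. For a given $\Delta$, the theorems apply to an initial piece of the record of length $\min(T,\Delta^{-1/2})$, so the guaranteed error stops decreasing beyond that length. We do not claim that (A3) is necessary.

Third, the constants depend on the minimum of the stationary density near $U$, which is exponentially small when the dynamical noise is weak. Proposition~\ref{p1} shows that some exploration of the state space is unavoidable, so in practice noise may have to be injected. For this reason and the previous one, the theorems do not certify the particular data set of Ref.~\cite{Luo}.

Finally, Theorem~\ref{t2} gives no rate, and Theorem~\ref{t3} treats each bifurcation separately, with regularity and nondegeneracy as hypotheses. The optimal rates at grazing bifurcations and at the accumulation point of a period-doubling cascade remain open.

\end{document}
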